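\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\s}{\mathfrak{s}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\ind}[1]{\downarrow_{#1}}
\newcommand{\nind}[1]{\not\downarrow_{#1}}
\newcommand{\discussion}{\subsubsection*}

\begin{document}
\title{Weakly Successful Categorical Good Frames Are Successful}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an abstract elementary class that is categorical in $\lambda$ and
has a good $\lambda$-frame with existence for uniqueness triples. We prove in
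ZFC, with no bound on the number of models, that the frame extends to a good
$\lambda^+$-frame on the whole of $K_{\lambda^+}$, with the original order. In
particular $K$ has amalgamation in $\lambda^+$, is $(\lambda,\lambda^+)$-tame
and has a model of cardinality $\lambda^{+3}$. For semi-good frames with
conjugation we prove that weakly successful implies good$^+$. Hence the
successor frame of Jarden and Shelah always carries the original order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A good $\lambda$-frame expresses that an abstract elementary class (a.e.c.)
$(K,\preceq)$ behaves like a superstable class in the single cardinality
$\lambda$. The basic problem is to carry this behavior to $\lambda^+$. The main
theorem of Jarden and Shelah \cite[Theorem 11.1]{JS} does so for a semi-good
$\lambda$-frame $\s$ with conjugation, assuming
\begin{itemize}
\item[$(\dagger)$] $I(\lambda^{+2},K)<\mu_{unif}(\lambda^{+2},2^{\lambda^+})$,
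$2^\lambda<2^{\lambda^+}<2^{\lambda^{+2}}$, and $WdmId(\lambda^+)$ is not
saturated in $\lambda^{+2}$.
\end{itemize}
Their proof, like that of \cite[Chapter II]{Sh}, passes two dividing lines. One
non-structure theorem shows that $\s$ is \emph{weakly successful}: uniqueness
triples exist. A second one shows that $\s$ is \emph{successful}: an auxiliary
order $\preceq^{NF}$ is smooth. The resulting good $\lambda^+$-frame $\s^+$
lives on the saturated models only, and its order is $\preceq^{NF}$ rather than
$\preceq$. We improve this in two ways (Theorem \ref{main} and Corollary
\ref{improved}).
\begin{enumerate}
\item For categorical good frames the second dividing line does not exist, and
neither the class nor the order has to be changed. If $\s$ is weakly
successful, then $\preceq^{NF}$ \emph{equals} $\preceq$ on all of
$K_{\lambda^+}$, and $\s$ extends to a good $\lambda^+$-frame on
$(K_{\lambda^+},\preceq)$. No part of $(\dagger)$ is used for this implication.
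\item Every weakly successful semi-good frame with conjugation is good$^+$. So
under exactly the hypotheses of \cite[Theorem 11.1]{JS}, the order of $\s^+$ is
$\preceq$.
\end{enumerate}
Boney and Vasey asked whether a good frame can be weakly successful but not
successful, or successful but not good$^+$ \cite[Questions 1.3, 1.5]{BV2}. They
define successfulness for categorical frames, and there both answers are
negative.

\subsection{The required knowledge}
The definitions are those of \cite{JS}, which we cite in the version whose
statements are numbered by section. Recall that a good $\lambda$-frame has at
most $\lambda$ basic types over each model of $K_\lambda$, while a semi-good one
may have $\lambda^+$. \emph{Conjugation} means that $K$ is categorical in
$\lambda$ and each basic type is conjugate to its non-forking extensions. A
categorical good frame has conjugation \cite[III.1.21]{Sh}. A triple $(M,U,a)$
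with $tp(a,M,U)$ basic is a \emph{uniqueness triple} if for each $N\succeq M$ in
$K_\lambda$ there is, up to equivalence, just one amalgamation of $U$ and $N$
over $M$ in which the type of $a$ over $N$ does not fork over $M$. The frame is
\emph{weakly successful} if every basic type is represented by such a triple.
$K^{sat}$ is the class of models that are saturated in $\lambda^+$ over
$\lambda$.

\subsection{The assumptions}
The following is in force until the end of Section \ref{sec:order}.

\begin{hypothesis}\label{hyp}
$\s$ is a weakly successful semi-good $\lambda$-frame with conjugation, on the
a.e.c.\ $(K,\preceq)$.
\end{hypothesis}

We use three groups of results from \cite{JS}.

\begin{fact}[{\cite[1.32, 1.33, 2.17, 7.10, 7.12]{JS}}]\label{fsat}
Every model in $K_\lambda\cup K_{\lambda^+}$ has an extension in $K^{sat}$. A
model in $K_{\lambda^+}$ that realizes all basic types over its
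$\preceq$-submodels in $K_\lambda$ belongs to $K^{sat}$. The members of
$K^{sat}$ are isomorphic and are homogeneous over $\lambda$; an isomorphism
between two $\preceq$-submodels of cardinality $\lambda$ extends to an
automorphism.
\end{fact}

\begin{fact}[{\cite[3.8, 5.2, 5.8, 5.27]{JS}}]\label{fnf}
\mbox{}
\begin{enumerate}
\item If $M\preceq N$ are in $K_\lambda$, there is an increasing continuous
$\langle N_\xi:\xi\le\alpha\rangle$ in $K_\lambda$ with $N_0=M$ and
$N\preceq N_\alpha$, in which each $(N_\xi,N_{\xi+1},a_\xi)$ is a uniqueness
triple for some $a_\xi$.
\item There is an isomorphism invariant relation $NF(M,A,B,P)$ on models
$M\preceq A,B\preceq P$ in $K_\lambda$ with the following properties. It is
symmetric in $A,B$, is preserved when $A,B$ are decreased, and is unaffected by
increasing or decreasing $P$. Any $A,B\succeq M$ have an $NF$-amalgamation,
unique up to equivalence. If $NF(M,A,B,P)$ and $a\in A$ has a basic type over
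$M$, then $tp(a,B,P)$ does not fork over $M$. Finally (long transitivity), if
$\langle M_\xi:\xi\le\alpha\rangle$ and $\langle N_\xi:\xi\le\alpha\rangle$ are
increasing continuous and $NF(M_\xi,M_{\xi+1},N_\xi,N_{\xi+1})$ for all
$\xi<\alpha$, then $NF(M_0,M_\alpha,N_0,N_\alpha)$.
\end{enumerate}
\end{fact}

For $M,N\in K_{\lambda^+}$, $M\preceq^{NF}N$ means that $M,N$ have
representations $\langle M_i:i<\lambda^+\rangle$,
$\langle N_i:i<\lambda^+\rangle$ with $NF(M_i,M_{i+1},N_i,N_{i+1})$ for all $i$.
This implies $M\preceq N$. The frame is \emph{successful} if $\preceq^{NF}$
satisfies smoothness on $K^{sat}$. For $M\prec N$ in $K^{sat}$,
$M\preceq^{\otimes}N$ means: if $N_0\preceq N_1\preceq N$ with
$N_0,N_1\in K_\lambda$ and $N_0\preceq M$, then each $p\in S^{bs}(N_1)$ that
does not fork over $N_0$ is realized by an element of $M$.

\begin{fact}[{\cite[3.4, 7.3, 7.13, 7.17, 9.13, 10.9]{JS}}]\label{fup}
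\mbox{}
\begin{enumerate}
\item If $M\preceq^{NF}N_1,N_2$, then $N_1,N_2$ can be amalgamated over $M$. If
also $tp(a_1,M',N_1)=tp(a_2,M',N_2)$ for all $M'\preceq M$ in $K_\lambda$, then
$tp(a_1,M,N_1)=tp(a_2,M,N_2)$.
\item If $I(\lambda^{+2},K)<2^{\lambda^{+2}}$, then $\s$ is successful.
\item If $\s$ is successful, then $\preceq^{\otimes}$ is included in
$\preceq^{NF}$, there is a good $\lambda^+$-frame $\s^+$ on
$(K^{sat},\preceq^{NF})$, and $K_{\lambda^{+3}}\ne\emptyset$.
\end{enumerate}
\end{fact}

\subsection{Notations}
We work inside an arbitrary $\C\in K^{sat}$. Unless another cardinality is
stated, a \emph{model} is a $\preceq$-submodel of $\C$ of cardinality $\lambda$.
Between models, $\subseteq$ and $\preceq$ agree. A \emph{chain} is an increasing
continuous sequence of models. The letters $X,Y,Z$ denote subsets of $\C$ of
cardinality at most $\lambda$, and $XY$ is $X\cup Y$. Finite tuples are also
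treated as sets. To \emph{move $Z$ over $X$} is to replace $Z$ by its image
under an automorphism of $\C$ that fixes $X$ pointwise. We write $tp(a/M)$ for
$tp(a,M,\C)$, and call $a$ \emph{basic over $M$} if this type is basic.

\section{Non-forking of sets}

\discussion{Discussion}
We extend $NF$ to sets, keeping a model as the base. The resulting relation
obeys the usual rules of forking, and finite sets have local character. Finite
character is the missing rule. We prove a form of it in Section \ref{sec:fc}.

\begin{definition}
$X\ind{M}Y$ means that $NF(M,A,B,P)$ for some models $A\supseteq MX$,
$B\supseteq MY$ and $P$.
\end{definition}

For models $A,B\succeq M$, the relation $A\ind{M}B$ is just $NF(M,A,B,P)$ for
any model $P\supseteq AB$. Clearly $\downarrow$ is invariant, symmetric and
monotone, the base may be added to either side, and $X\ind{M}M$.

\begin{proposition}\label{rules}
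Let $M\preceq N$ be models.
\begin{enumerate}[(a)]
\item Extension: If $X\ind{M}Y$, then we can obtain $X\ind{M}YZ$ by moving $X$
over $MY$, or equally by moving $Z$ over $MY$.
\item Uniqueness: If an automorphism $\sigma$ fixes $M$, $X\ind{M}Y$ and
$\sigma X\ind{M}Y$, then some automorphism fixes $MY$ and agrees with $\sigma$
on $X$.
\item Transitivity: $X\ind{M}NY$ iff $X\ind{M}N$ and $X\ind{N}Y$.
\item Exchange: If $X\ind{M}Y$ and $XY\ind{M}Z$, then $X\ind{M}YZ$.
\item Change of base: If $XY\ind{M}N$, then $X\ind{M}Y$ iff $X\ind{N}Y$.
\item If $a$ is basic over $M$, then $a\ind{M}N$ iff $tp(a/N)$ does not fork
over $M$.
\item Domination: If $a$ is basic over $M$, then $(M,U,a)$ is a uniqueness
triple for some model $U$. For any such $U$, $a\ind{M}Y$ implies $U\ind{M}Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Long transitivity of length two says that for models,
\begin{equation}\label{two}
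A\ind{M}B,\quad AB\subseteq P,\quad P\ind{B}B'
\quad\Longrightarrow\quad A\ind{M}B'.
\end{equation}

(a) Take models $A\supseteq MX$, $B\supseteq MY$ with $A\ind{M}B$, and models
$P\supseteq AB$, $B'\supseteq BZ$. By existence for $NF$ and homogeneity, some
$\sigma$ fixes $B$ and has $\sigma P\ind{B}B'$. By \eqref{two},
$\sigma A\ind{M}B'$. For the second form apply $\sigma^{-1}$.

(b) Fix models $A\supseteq MX$ and $B\supseteq MY$. Using (a) twice, find
$\rho_1$ fixing $MX$ and $\rho_2$ fixing $MY$ with $\rho_1A\ind{M}\rho_2B$.
Likewise find $\rho_1'$ fixing $M\cup\sigma X$ and $\rho_2'$ fixing $MY$ with
$\rho_1'\sigma A\ind{M}\rho_2'B$. Uniqueness for $NF$ gives an automorphism
$\tau$ with $\tau\rho_1=\rho_1'\sigma$ on $A$ and $\tau\rho_2=\rho_2'$ on $B$.
It is as required.

(c) Suppose $X\ind{M}N$ and $X\ind{N}Y$. Take models $A\supseteq MX$ with
$A\ind{M}N$, $N'\supseteq NY$ with $X\ind{N}N'$, and $P\supseteq AN$. Move $P$,
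together with $A$, over $NX$ so that $P\ind{N}N'$. By \eqref{two},
$A\ind{M}N'$. Conversely suppose $X\ind{M}NY$. Take $\sigma$ fixing $N$ with
$\sigma X\ind{N}Y$. By the first direction $\sigma X\ind{M}NY$. By (b), $X$ and
$\sigma X$ are conjugate over $NY$, so $X\ind{N}Y$.

(d) Take a model $B\supseteq MY$ with $X\ind{M}B$, and move it over $MXY$ so
that $Z\ind{M}BX$. By (c), $Z\ind{B}X$. By symmetry and (c), $X\ind{M}BZ$.

(e) If $X\ind{M}Y$, then $X\ind{M}NY$ by (d), so $X\ind{N}Y$. The converse is
part of (c).

(f) One direction is in Fact \ref{fnf}. For the other, move $a$ over $M$ to
$a'$ with $a'\ind{M}N$. Uniqueness in $\s$ gives $tp(a'/N)=tp(a/N)$.

(g) $U$ exists by weak successfulness and homogeneity. Take a model
$B\supseteq MY$ with $a\ind{M}B$, and $\rho$ fixing $Ma$ with $\rho U\ind{M}B$.
By (f) and the definition of a uniqueness triple, the amalgamations
$(\mathrm{id}_U,\mathrm{id}_B)$ and $(\rho\restriction U,\mathrm{id}_B)$ are
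equivalent. So $U$ and $\rho U$ are conjugate over $B$.
\end{proof}

From now on symmetry and transitivity are often used without mention.

\begin{definition}
Let $\alpha<\lambda^+$. A \emph{lift} of a chain
$\langle N_\xi:\xi\le\alpha\rangle$ is a chain
$\langle R_\xi:\xi\le\alpha\rangle$ with $N_\xi\preceq R_\xi$ for all $\xi$, and
$R_\xi\ind{N_\xi}N_{\xi+1}$ for $\xi<\alpha$. By long transitivity it satisfies
$R_\xi\ind{N_\xi}N_\alpha$.
\end{definition}

The next argument is from the proof of \cite[Theorem 4.3]{JS2}.

\begin{proposition}\label{lift}
If $\delta<\lambda^+$ is a limit ordinal, then for every $X$, every chain
$\bar N=\langle N_\xi:\xi\le\delta\rangle$ has a lift with
$X\subseteq R_\delta$.
\end{proposition}

\begin{proof}
First let $X=\{c\}$ with $c$ basic over $N_\delta$. Choose $\zeta<\delta$ such
that $tp(c/N_\delta)$ does not fork over $N_\zeta$. Working in $K_\lambda$,
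build increasing continuous sequences of models $R_\xi$ and embeddings
$f_\xi:N_\xi\to R_\xi$. Up to $\zeta$ take $R_\xi=N_\xi$ and the identity. Let
$R_{\zeta+1}\succeq N_{\zeta+1}$ contain a realization $c'$ of
$tp(c/N_{\zeta+1})$. At later successors take $NF$-amalgamations. Embed
$R_\delta$ in $\C$ by a map extending $f_\delta^{-1}$. This gives a lift in
which $c'\ind{N_{\zeta+1}}N_\delta$. So $tp(c'/N_\delta)=tp(c/N_\delta)$, and we
move the lift over $N_\delta$ to make $c'=c$.

In general, we try to choose chains $\bar R^\alpha$ and models
$P^\alpha\supseteq XR^\alpha_\delta$, increasing and continuous in
$\alpha<\lambda^+$, with $\bar R^0=\bar N$. If $P^\alpha\ne R^\alpha_\delta$,
pick $c_\alpha\in P^\alpha$ basic over $R^\alpha_\delta$, and let
$\bar R^{\alpha+1}$ be a lift of $\bar R^\alpha$ with
$c_\alpha\in R^{\alpha+1}_\delta$. For each $\xi$, the chain
$\langle R^\beta_{\xi+1}:\beta\le\alpha\rangle$ is a lift of
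$\langle R^\beta_\xi:\beta\le\alpha\rangle$. Hence every $\bar R^\alpha$ is a
lift of $\bar N$. The $c_\alpha$ are distinct, so if the construction never
stopped, Fodor's lemma would put $\lambda^+$ of them in one $P^\beta$. Therefore
$P^\alpha=R^\alpha_\delta$ for some $\alpha$.
\end{proof}

\begin{corollary}\label{local}
Let $u$ be finite, and let $\bar N$ be as in Proposition \ref{lift}.
\begin{enumerate}[(a)]
\item Local character: $u\ind{N_\xi}N_\delta$ for all large $\xi<\delta$.
\item Continuity: If $M\preceq N_0$ and $u\ind{M}N_\xi$ for all $\xi<\delta$,
then $u\ind{M}N_\delta$.
\item For every chain $\langle M_i:i<\lambda^+\rangle$ there is $k$ such that
$u\ind{M_k}M_l$ for all $l\ge k$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), take a lift with $u\subseteq R_\delta$. Then $u\subseteq R_\xi$ for all
large $\xi<\delta$. Item (b) follows from (a) by transitivity, and (c) follows
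from (a) by Fodor's lemma.
\end{proof}

\section{Free sets}

\discussion{Discussion}
We show that a model built by uniqueness triples along an independent set is
controlled by the finite subsets of that set. We also show that a model can
depend on only $\lambda$ members of an independent set.

\begin{definition}
\mbox{}
\begin{enumerate}
\item A set $I\subseteq\C$, possibly of cardinality $\lambda^+$, is \emph{free
over $M$} if its elements are basic over $M$ and $u\ind{M}v$ for all disjoint
finite $u,v\subseteq I$.
\item A \emph{tower over $M$} is a chain $\langle M_\xi:\xi\le\alpha\rangle$,
with $M_0=M$ and $0\le\alpha<\lambda^+$, together with elements $a_\xi$ such
that each $(M_\xi,M_{\xi+1},a_\xi)$ is a uniqueness triple.
\item The tower is \emph{free} if each $tp(a_\xi/M_\xi)$ does not fork over $M$.
Then $M_\alpha$ is a \emph{free extension} of $M$, with \emph{basis}
$\{a_\xi:\xi<\alpha\}$.
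\end{enumerate}
\end{definition}

\begin{remark}\label{freerem}
(1) Suppose that $I$ and a finite set $w$ are free over $M$, and $w\ind{M}u$
for all finite $u\subseteq I$. Then $I\cap w=\emptyset$, since basic types are
non-algebraic, and $I\cup w$ is free over $M$. [Let $u,v\subseteq I$ be finite
and disjoint, and let $w_1,w_2\subseteq w$ be disjoint. Exchange gives
$u\ind{M}vw_2$ and $w_1\ind{M}uvw_2$, and then $vw_2\ind{M}uw_1$.] By induction,
the basis of a free extension is free.

(2) If $I$ is free over $M\preceq N$ and $u\ind{M}N$ for all finite
$u\subseteq I$, then $I$ is free over $N$, by Proposition \ref{rules}(e),(f).
\end{remark}

\begin{proposition}\label{freetower}
Let $I=\{a_\xi:\xi<\alpha\}$ be free over $M$, listed without repetitions, with
$\alpha<\lambda^+$. Let $y$ be finite, possibly empty, with $y\ind{M}u$ for all
finite $u\subseteq I$. Then there is a free tower over $M$ with the elements
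$a_\xi$, and every such tower satisfies
\[
yu\ind{M}M_\xi\quad\text{for all $\xi\le\alpha$ and all finite }
u\subseteq\{a_\zeta:\zeta\ge\xi\}.
\]
In particular $y\ind{M}I$.
\end{proposition}

\begin{proof}
We argue by induction on $\xi$, using continuity at limits. Suppose the formula
holds at $\xi<\alpha$. Then $a_\xi\ind{M}M_\xi$, so $M_{\xi+1}$ can be chosen.
Let $u\subseteq\{a_\zeta:\zeta>\xi\}$ be finite. By exchange $a_\xi\ind{M}yu$,
and by change of base $a_\xi\ind{M_\xi}yu$. By domination
$M_{\xi+1}\ind{M_\xi}yu$. Hence $yu\ind{M}M_{\xi+1}$.
\end{proof}

\begin{theorem}[the free extension theorem]\label{freeext}
Let $F$ be a free extension of $M$ with basis $I$. Suppose $M\preceq N$ and
$u\ind{M}N$ for all finite $u\subseteq I$. Then:
\begin{enumerate}
\item $F\ind{M}N$.
\item If $y$ is finite and $y\ind{N}u$ for all finite $u\subseteq I$, then
$y\ind{N}F$.
\end{enumerate}
\end{theorem}

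\begin{proof}
(1) Let $M_\xi,a_\xi$ be the tower. It suffices to construct a lift
$\langle N_\xi:\xi\le\alpha\rangle$ of it with $N_0=N$. We maintain
$u\ind{M}N_\xi$ for all finite $u\subseteq\{a_\zeta:\zeta\ge\xi\}$. This passes
to limits by continuity.

Given $N_\xi$, put $J=\{a_\zeta:\zeta>\xi\}$. The set $J\cup\{a_\xi\}$ is free
over $N_\xi$. So Proposition \ref{freetower}, with $y=a_\xi$, gives
$a_\xi\ind{N_\xi}J$. As $a_\xi\ind{M_\xi}N_\xi$, we get
$a_\xi\ind{M_\xi}N_\xi J$, and by domination $M_{\xi+1}\ind{M_\xi}N_\xi J$. Thus
$M_{\xi+1}\ind{M_\xi}N_\xi$ and $M_{\xi+1}\ind{N_\xi}J$. Choose
$N_{\xi+1}\supseteq N_\xi M_{\xi+1}$ with $N_{\xi+1}\ind{N_\xi}J$.

(2) $I$ is free over $N$, so $y\ind{N}I$ by Proposition \ref{freetower}. With
(1) this gives $I\ind{M}Ny$. Take a model $N'\supseteq Ny$ with $I\ind{M}N'$. By
(1) again, $F\ind{M}N'$, so $F\ind{N}y$.
\end{proof}

\begin{theorem}[the weight theorem]\label{weight}
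Let $I$ be free over $M$.
\begin{enumerate}
\item For every finite $y$ there is a finite $I_0$ such that $u\ind{M}y$ for all
finite $u\subseteq I\setminus I_0$.
\item For every model $N\succeq M$ there is $I_0$ with $|I_0|\le\lambda$ such
that $u\ind{M}N$ for all finite $u\subseteq I\setminus I_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Otherwise there are pairwise disjoint finite $u_n\subseteq I$, $n<\omega$,
with $u_n\nind{M}y$. List their union as $\{a_k:k<\omega\}$, and take a free
tower $\langle M_k:k\le\omega\rangle$ with these elements. For some $k$,
$y\ind{M_k}M_\omega$. Choose $n$ with $u_n\subseteq\{a_l:l\ge k\}$. Then
$u_n\ind{M}M_k$ by Proposition \ref{freetower}, and $u_n\ind{M_k}y$. So
$u_n\ind{M}y$, a contradiction.

(2) By Fact \ref{fnf}(1), take a tower $\langle N_\xi:\xi\le\alpha\rangle$ over
$M$, with elements $c_\xi$, such that $N\subseteq N_\alpha$. We choose
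decreasing sets $J_\xi$ such that $u\ind{M}N_\xi$ for all finite
$u\subseteq J_\xi$. Start with $J_0=I$. At limits take intersections and use
continuity. The set $J_\xi$ is free over $N_\xi$. So by (1) we can remove
finitely many elements and get $J_{\xi+1}$, whose finite subsets $u$ satisfy
$u\ind{N_\xi}c_\xi$. By domination they satisfy $u\ind{N_\xi}N_{\xi+1}$, hence
$u\ind{M}N_{\xi+1}$. Put $I_0=I\setminus J_\alpha$.
\end{proof}

The frame is \emph{good$^+$} (\cite[III.1.3]{Sh}, see also \cite[Section
2]{BV2}) if the following is impossible: $M_i\preceq N_i$, $i<\lambda^+$, form
two increasing continuous sequences in $K_\lambda$, $\bigcup_iM_i$ is saturated,
$p\in S^{bs}(M_0)$, and for each $i$ some $a_i\in M_{i+2}$ realizes the
non-forking extension of $p$ to $M_{i+1}$ but not the one to $N_0$.

\begin{corollary}\label{goodplus}
\mbox{}
\begin{enumerate}
\item $\s$ is good$^+$.
\item If $M\prec N$ are in $K^{sat}$, then $M\preceq^{\otimes}N$.
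\item The union of a $\preceq$-increasing sequence in $K^{sat}$ of length less
than $\lambda^{+2}$ is in $K^{sat}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Given a counterexample, choose $\C\succeq\bigcup_iN_i$. By Remark
\ref{freerem}(1) the $a_i$ are distinct and form a free set over $M_0$. By
Theorem \ref{weight}(2), $a_i\ind{M_0}N_0$ for some $i$, a contradiction.

(2) Take $\C=N$, and let $N_0,N_1,p$ be as in the definition of
$\preceq^\otimes$. Inside $M$ build a chain $\langle M_i:i<\lambda^+\rangle$
with $M_0=N_0$, where $a_i\in M_{i+1}$ realizes the non-forking extension of
$p\restriction N_0$ to $M_i$. As in (1), $a_i\ind{N_0}N_1$ for some $i$. This
$a_i$ realizes $p$.

(3) Let $M=\bigcup_{\alpha<\delta}M^\alpha\preceq\C$. We may assume that
$\delta$ is regular, and the case $\delta=\lambda^+$ is clear. So let
$\delta\le\lambda$, let $N\preceq M$ be a model and let $p\in S^{bs}(N)$. Choose
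a chain $\langle N_\alpha:\alpha\le\delta\rangle$ with
$N_\alpha\preceq M^\alpha$ and $N\cap M^{\alpha+1}\subseteq N_{\alpha+1}$ for
$\alpha<\delta$. The non-forking extension of $p$ to $N_\delta$ does not fork
over some $N_\alpha$, $\alpha<\delta$. By (2) it is realized in $M^\alpha$. Now
use Fact \ref{fsat}.
\end{proof}

\section{Orthogonality and resolved models}

\discussion{Discussion}
We cover an arbitrary set by $\omega$ successive free extensions. For later use
we also need to split a finite tuple into a free part and a part that is
orthogonal to the base. This is where stability enters, and it enters only
through Proposition \ref{stableSC}.

\subsection{Strong conjugation}
Let $b$ be a finite tuple and $A$ a model. The \emph{global type} $q=[b/A]$
assigns to each model $P$ an orbit $q|P$ of the automorphisms fixing $P$. If
$P\succeq A$, then $q|P$ consists of the conjugates $b'$ of $b$ over $A$ with
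$b'\ind{A}P$. This is an orbit by extension and uniqueness. For general $P$, it
is the orbit that includes $q|P'$ for all models $P'\supseteq PA$.

We say that $q$ is \emph{based on} a model $R$ if $b'\ind{R}P$ whenever
$P\succeq R$ and $b'\in q|P$. The following are immediate from Proposition
\ref{rules}. The type $[b/A]$ is based on $A$. An extension of a base is a base.
If $P$ is a base, $R\preceq P$, $b'\in q|P$ and $b'\ind{R}P$, then $R$ is a
base. Automorphisms act on global types, and one that fixes a base of $q$
pointwise fixes $q$.

Global types $q,r$ \emph{meet over} a common base $P$ if $b\nind{P}y$ for some
$b\in q|P$ and $y\in r|P$. Then they meet over every $P'\succeq P$: move $by$
over $P$ so that $by\ind{P}P'$, and change the base.

\begin{definition}
$\s$ has \emph{strong conjugation} if the following holds. Whenever
$A,N\succeq M$ are models, $N\ind{M}A$, and $q_1,\dots,q_k$ are global types
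based on $A$, some automorphism $\sigma$ fixes each $q_j$ and has
$\sigma N\preceq M$.
\end{definition}

When $A=M$, the condition $N\ind{M}A$ holds for every $N\succeq M$.

\begin{proposition}\label{stableSC}
If $\s$ is good, then it has strong conjugation.
\end{proposition}

\begin{proof}
In a good frame every model of $K_\lambda$ has a universal extension in
$K_\lambda$ \cite[II.4.2, II.1.16]{Sh}. So by categoricity, $M$ is the union of
a chain $\langle M_n:n<\omega\rangle$ and is universal over each $M_n$. Take a
lift $\langle R_n:n\le\omega\rangle$ of this chain with $A\subseteq R_\omega$.
Move it over $A$ so that $N\ind{M}R_\omega$. By local character, all the $q_j$
are based on some $R_n$, $n<\omega$. Since $R_n\ind{M_n}M$ and $R_n\ind{M}N$, we
have $N\ind{M_n}R_n$. Let $f$ embed $N$ in $M$ over $M_n$. Then also
$f[N]\ind{M_n}R_n$. By uniqueness, $f$ extends to an automorphism fixing $R_n$.
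\end{proof}

\begin{hypothesis}\label{hypSC}
Until the end of Section \ref{sec:order}, $\s$ also has strong conjugation.
\end{hypothesis}

\begin{proposition}\label{dominate}
For every model $M$ and finite $c$ there is a finite set $e$, free over $M$,
such that $e\ind{M}Y$ implies $ce\ind{M}Y$ for every $Y$.
\end{proposition}

We then say that $e$ \emph{dominates $c$ over $M$}. This is preserved when $e$
is moved over $Mc$.

\begin{proof}
Build a free tower $M_n,a_n$ over $M$ with $c\nind{M_n}a_n$, for as long as
possible. By local character it stops after finitely many steps, at a model $F$
with basis $e$.

\emph{Step a: If $a$ is basic over $M$ and $a\ind{M}e$, then $a\ind{M}ce$.}
Theorem \ref{freeext}(2), with $N=M$, gives $a\ind{M}F$. As the tower stopped,
$a\ind{F}c$. So $a\ind{M}Fc$.

\emph{Step b: The same holds over every model $N\succeq M$ with $ce\ind{M}N$.}
Let $a$ be basic over $N$ with $a\ind{N}e$. Take $\sigma$ fixing $q=[ce/M]$ with
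$N':=\sigma N\preceq M$. Then $q$ is based on $N'$, so $ce\ind{N'}M$. Both $ce$
and $\sigma(ce)$ lie in $q|N'$. Composing $\sigma$ with an automorphism over
$N'$, we may assume that it fixes $ce$. Move $\sigma a$ over $N'ce$ to $a'$ with
$cea'\ind{N'}M$. Then $a'$ is basic over $M$, and $a'\ind{M}e$ by change of
base. By step a, $a'\ind{M}ce$. Changing the base back, $a'\ind{N'}ce$. Hence
$a\ind{N}ce$.

\emph{Step c.} Suppose $e\ind{M}Y$. Take a tower
$\langle N_\xi:\xi\le\alpha\rangle$ over $M$, with elements $b_\xi$, such that
$Y\subseteq N_\alpha$. Move it over $MY$ so that $e\ind{M}N_\alpha$. We show
$ce\ind{M}N_\xi$ by induction, using continuity at limits. We have
$b_\xi\ind{N_\xi}e$, so $b_\xi\ind{N_\xi}ce$ by step b. By domination
$N_{\xi+1}\ind{N_\xi}ce$, which gives the successor step.
\end{proof}

\subsection{Resolved models}

\begin{definition}
Let $M\preceq F$ and let $b$ be finite. We call $b$ \emph{orthogonal to $M$ over
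$F$} if for all models $N\succeq M$ and $P\supseteq FN$ and all finite $y$,
\[
N\ind{M}F,\quad b\ind{F}P,\quad y\ind{N}P
\quad\Longrightarrow\quad b\ind{P}y.
\]
\end{definition}

\begin{proposition}\label{orth}
Let $A$ be a free extension of $M$ and let $b$ be finite. There is a model $F$
such that:
\begin{enumerate}
\item $F$ is a free extension of $M$.
\item $F$ is a free extension of $A$ with a finite basis $e$, and $e\ind{M}A$.
\item $b$ is orthogonal to $M$ over $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the models $F$ obtained by prolonging the free tower of $A$ over $M$ by
finitely many steps. They satisfy (1), and by Proposition \ref{freetower} they
satisfy (2). By local character it is enough to show the following: if (3) fails
for such an $F$, then there is a further one, $F'$, with $b\nind{F}F'$.

Let $N,P,y$ witness the failure. Then $q=[b/F]$ and $[y/N]$ meet over $P$. Take
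$\sigma$ fixing $q$ with $\sigma N\preceq M$. The type $r=\sigma[y/N]$ is based
on $M$. It meets $q$ over $\sigma P$, hence over some $P'\succeq F$. Both $q$
and $r$ are based on $F$, so some $\tau$ fixes both and has $\tau P'\preceq F$.
Thus $q$ and $r$ meet over $F$. So there is $z\in r|F$ with $z\nind{F}b$, and it
satisfies $z\ind{M}F$.

Let $w$ dominate $z$ over $M$, and move it over $Mz$ so that $zw\ind{M}F$. If
$w\ind{F}b$, then $w\ind{M}Fb$ and so $z\ind{M}Fb$, which is false. Hence
$w\nind{F}b$. The set $w$ is free over $F$. Let $F'$ be a free extension of $F$
with basis $w$. Since $w\ind{M}F$, its tower prolongs the free tower over $M$.
Clearly $b\nind{F}F'$.
\end{proof}

\begin{definition}\label{resolved}
A model $B$ is \emph{resolved over $M$} if it is the union of a chain
$\langle B_n:n<\omega\rangle$ with $B_0=M$ such that for every $n$:
\begin{enumerate}
\item $B_{n+1}$ is a free extension of $B_n$.
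\item For each finite $b\subseteq B$, some $F\preceq B$ satisfies the conclusion
of Proposition \ref{orth}, with $B_n,B_{n+1}$ in place of $M,A$.
\end{enumerate}
\end{definition}

Note that $B$ is then resolved over each $B_n$.

\begin{proposition}\label{cover}
For all $M$ and $X$, some model $B\supseteq X$ is resolved over $M$.
\end{proposition}

\begin{proof}
We choose increasing models $B_n\preceq C_n$, with $B_0=M$ and
$X\subseteq C_0$. Build a free tower over $B_n$, with elements from $C_n$, until
no element of $C_n$ can prolong it. This takes fewer than $\lambda^+$ steps. Let
$B_{n+1}$ be its last model. Let $C_{n+1}$ include $C_nB_{n+1}$ and, for each
$m\le n$ and finite $b\subseteq C_n$, a model given by Proposition \ref{orth}
for $B_m,B_{m+1},b$.

It remains to see that $B=\bigcup_nB_n$ equals $\bigcup_nC_n$. Otherwise, by
density of the basic types, some $c\in\bigcup_nC_n$ is basic over $B$. For large
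$n$, $c\in C_n$ and $tp(c/B)$ does not fork over $B_n$. Then $c$ prolongs the
tower of $B_{n+1}$, a contradiction.
\end{proof}

\section{Finite character}\label{sec:fc}

\discussion{Discussion}
Suppose that $A$ is resolved over $M$ and its finite subsets are independent
from $N$. By the free extension theorem, $A_1\ind{M}N$. To go on, we need one
model including $A_1N$ that is independent over $A_1$ from \emph{all} the finite
subsets of $A$. Prime models would serve for this. We do not have them, and the
next two propositions are a substitute.

\begin{proposition}\label{position}
Let $F$ be a free extension of $M$. Let $B\succeq F$ and $Q\succeq M$ be models
with $Q\ind{M}B$. For every $X$ there is a model $P\supseteq QF$ such that
$P\ind{F}B$, and $y\ind{Q}F$ implies $y\ind{Q}P$ for all finite $y\subseteq X$.
\end{proposition}

\begin{proof}
\emph{Step a: There are models $Q^+\succeq Q$ and $P\supseteq Q^+F$ with
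$Q^+\ind{M}F$, such that for each finite $e$ free over $Q^+$, $e\ind{Q^+}F$
implies $e\ind{Q^+}P$.}

Suppose not. We build chains $\langle Q_i:i<\lambda^+\rangle$ and
$\langle P_i:i<\lambda^+\rangle$ with $Q_0=Q$, $Q_iF\subseteq P_i$ and
$Q_i\ind{M}F$. At stage $i$ there is a finite $e_i$, free over $Q_i$, with
$e_i\ind{Q_i}F$ and $e_i\nind{Q_i}P_i$. Choose $Q_{i+1}\supseteq Q_ie_i$ with
$Q_{i+1}\ind{Q_i}F$, and any $P_{i+1}\supseteq P_iQ_{i+1}$. At a limit $i$,
continuity and Theorem \ref{freeext}(1) give $Q_i\ind{M}F$.

Apply local character, both in $\s$ and for finite sets, and then Fodor's lemma.
We get $k$ and a stationary set $S$ of limit ordinals above $k$ such that for
$i\in S$ the elements of $e_i$ are basic over $Q_k$, and
\[
e_i\ind{Q_k}Q_i,\qquad e_i\ind{P_k}P_i.
\]
By change of base each such $e_i$ is free over $Q_k$. By Remark
\ref{freerem}(1), these sets are pairwise disjoint and their union is free over
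$Q_k$. The weight theorem gives $i\in S$ with $e_i\ind{Q_k}P_k$. Then
$e_i\ind{Q_k}P_i$, so $e_i\ind{Q_i}P_i$, a contradiction.

\emph{Step b: For every finite $y$, $y\ind{Q^+}F$ implies $y\ind{Q^+}P$.}

Let $e$ dominate $y$ over $Q^+$, and move it over $Q^+y$ so that
$ye\ind{Q^+}F$. By step a, $e\ind{Q^+}P$. Hence $y\ind{Q^+}P$.

\emph{Step c.} These properties survive moving the pair $Q^+,P$ over $QF$. Since
$Q^+\ind{Q}F$, we can move it so that $Q^+\ind{Q}BX$. Then $B\ind{M}Q^+$, so
$Q^+\ind{F}B$. Next move $P$ over $Q^+F$ so that $P\ind{F}B$. Let $y\subseteq X$
be finite with $y\ind{Q}F$. By change of base $y\ind{Q^+}F$, so $y\ind{Q^+}P$ by
step b. As $y\ind{Q}Q^+$, we get $y\ind{Q}P$.
\end{proof}

\begin{proposition}\label{key}
Let $B$ be resolved over $M$, and let $Q\succeq M$ satisfy $Q\ind{M}B$. Suppose
that $x\ind{Q}b$ for all finite $x\subseteq X$ and $b\subseteq B$. Then there is
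a model $Q'\supseteq QB$ such that $x\ind{Q}Q'$ for all finite $x\subseteq X$.
\end{proposition}

\begin{proof}
Let $\langle B_n:n<\omega\rangle$ be as in Definition \ref{resolved}. We shall
find a model $P\supseteq QB_1$ with $P\ind{B_1}B$ such that
\begin{equation}\label{goal}
x\ind{Q}P\quad\text{and}\quad x\ind{P}b
\qquad\text{for all finite $x\subseteq X$, $b\subseteq B$.}
\end{equation}
This is enough. Indeed the assumptions then hold for $B_1,P$ in place of $M,Q$.
Repeating the step $\omega$ times gives a chain whose union includes $B$, and by
continuity this union is as required.

Let $P$ be given by Proposition \ref{position} for the free extension $B_1$ of
$M$, the models $B,Q$ and the set $XB$. Fix $x$ and $b$. Let $F\preceq B$ and
$e$ be as in Proposition \ref{orth} for $M,B_1,b$.

Since $F$ is a free extension of $M$, Theorem \ref{freeext}(2) gives
$x\ind{Q}F$. From $e\ind{M}B_1$ we get $e\ind{Q}B_1$ by change of base. As
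$B_1e\subseteq F$, exchange gives $xe\ind{Q}B_1$. By the choice of $P$,
$xe\ind{Q}P$. This includes the first half of \eqref{goal}. It also lets us
change the base in $x\ind{Q}e$, which gives $x\ind{P}e$.

Now $F$ is a free extension of $B_1$ with basis $e$, and $F\ind{B_1}P$. So
$x\ind{P}F$ by Theorem \ref{freeext}(2). Apply Proposition \ref{position} to the
free extension $F$ of $B_1$, the models $B,P$ and the set $x$. We get
$P'\supseteq PF$ with $P'\ind{F}B$ and $x\ind{P}P'$. Thus
\[
Q\ind{M}F,\qquad b\ind{F}P',\qquad x\ind{Q}P'.
\]
Since $b$ is orthogonal to $M$ over $F$, we conclude that $x\ind{P'}b$. Together
with $x\ind{P}P'$, this gives $x\ind{P}b$.
\end{proof}

\begin{theorem}[the finite character theorem]\label{fc}
Let $A$ be resolved over $M$.
\begin{enumerate}
\item If $x$ is finite and $a\ind{M}x$ for all finite $a\subseteq A$, then
$A\ind{M}x$.
\item If $N\succeq M$ is a model and $a\ind{M}N$ for all finite $a\subseteq A$,
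then $A\ind{M}N$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) This is Proposition \ref{key} with $B=A$, $Q=M$ and $X=x$.

(2) Let $\langle A_n:n<\omega\rangle$ be as in Definition \ref{resolved}, and
put $A_\omega=A$. It suffices to construct a lift
$\langle N_n:n\le\omega\rangle$ of this chain with $N_0=N$. We maintain
$a\ind{A_n}N_n$ for all finite $a\subseteq A$.

Given $N_n$, take $B\supseteq N_n$ resolved over $A_n$, and move it over $N_n$
so that $B\ind{N_n}A$. Then $a\ind{A_n}B$ for all finite $a\subseteq A$. By
Theorem \ref{freeext}(1), $A_{n+1}\ind{A_n}B$, and in particular
$A_{n+1}\ind{A_n}N_n$. As $A$ is resolved over $A_n$, item (1) gives
$b\ind{A_n}A$ for each finite $b\subseteq B$. Hence $a\ind{A_{n+1}}b$ for all
finite $a\subseteq A$ and $b\subseteq B$. Apply Proposition \ref{key} with
$A_n,B,A_{n+1},A$ in place of $M,B,Q,X$. It yields $N_{n+1}\supseteq A_{n+1}B$
with $a\ind{A_{n+1}}N_{n+1}$ for all finite $a\subseteq A$.
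\end{proof}

\begin{corollary}[full continuity of $NF$]\label{cont}
Let $\delta<\lambda^+$ be a limit ordinal, and let $M_\xi\preceq A_\xi,B_\xi$,
$\xi\le\delta$, form three chains. If $A_\xi\ind{M_\xi}B_\xi$ for all
$\xi<\delta$, then $A_\delta\ind{M_\delta}B_\delta$.
\end{corollary}

\begin{proof}
Take $C\supseteq B_\delta$ resolved over $M_\delta$, moved so that
$C\ind{B_\delta}A_\delta$. Let $c\subseteq C$ be finite. Choose $\xi<\delta$
with $c\ind{B_\xi}B_\delta$ and $c\ind{A_\xi}A_\delta$. Then
$c\ind{B_\xi}A_\xi$, so $A_\xi\ind{M_\xi}B_\xi c$. Hence $c\ind{M_\xi}A_\delta$,
and so $c\ind{M_\delta}A_\delta$. By Theorem \ref{fc}(2),
$C\ind{M_\delta}A_\delta$.
\end{proof}

\section{The relation $\preceq^{NF}$ on $K_{\lambda^+}$}\label{sec:order}

We still assume Hypotheses \ref{hyp} and \ref{hypSC}. The models in the next
theorem need not be saturated.

\begin{theorem}\label{order}
If $M\preceq N$ are in $K_{\lambda^+}$, then $M\preceq^{NF}N$.
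\end{theorem}

\begin{proof}
Choose $\C\succeq N$, and representations $\langle M_i:i<\lambda^+\rangle$ and
$\langle N_i:i<\lambda^+\rangle$ with $M_i\preceq N_i$. For each $k<\lambda^+$
let $A^k\supseteq N_k$ be resolved over $M_k$. It has only $\lambda$ finite
subsets. So by Corollary \ref{local}(c) there is $h(k)<\lambda^+$ such that
$u\ind{M_{h(k)}}M_l$ for all finite $u\subseteq A^k$ and all $l\ge h(k)$. Let
$E$ be the club of limit ordinals closed under $h$. It suffices to prove
$M_l\ind{M_i}N_i$ for $i\in E$ and $l>i$, since then the representations
restricted to $E$ witness $M\preceq^{NF}N$.

Take $B\supseteq M_l$ resolved over $M_i$, and move it over $M_l$ so that
\[
B\ind{M_l}\bigcup_{k<i}A^k.
\]
Let $b\subseteq B$ be finite. By local character choose $k<i$ with
\[
b\ind{M_k}M_i,\qquad b\ind{N_k}N_i.
\]
Each finite $u\subseteq A^k$ satisfies $u\ind{M_i}M_l$ and $u\ind{M_l}B$. Hence
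$b\ind{M_i}u$, and so $b\ind{M_k}u$. By Theorem \ref{fc}(1), $b\ind{M_k}A^k$. In
particular $b\ind{M_k}N_k$. Therefore $b\ind{M_k}N_i$, and so $b\ind{M_i}N_i$.

As $b$ was arbitrary, Theorem \ref{fc}(2) gives $B\ind{M_i}N_i$.
\end{proof}

\section{Conclusions}

Let $\s_{\lambda^+}$ be the natural extension of $\s$ to
$(K_{\lambda^+},\preceq)$ \cite[Section 2]{JS}. In it, $p\in S(N)$ does not fork
over $M\preceq N$ when some $M_0\preceq M$ in $K_\lambda$ has the following
property: $p\restriction N_0$ does not fork over $M_0$ whenever
$M_0\preceq N_0\preceq N$ and $N_0\in K_\lambda$. The class is
\emph{$(\lambda,\lambda^+)$-tame} if types over models in $K_{\lambda^+}$ are
determined by their restrictions to $\preceq$-submodels in $K_\lambda$.

\begin{fact}\label{fext}
Let $\s$ be a good $\lambda$-frame on $K$.
\begin{enumerate}
\item \cite[6.9]{BV1} If $K$ has amalgamation in $\lambda^+$ and is
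$(\lambda,\lambda^+)$-tame, then $\s_{\lambda^+}$ is a good $\lambda^+$-frame.
\item \cite[Appendix E]{V1} If $2^\lambda<2^{\lambda^+}$, $K$ is categorical in
$\lambda$, and each $M\in K^{sat}$ has a universal extension in $K_{\lambda^+}$,
then $\s$ is weakly successful.
\end{enumerate}
\end{fact}

\begin{theorem}\label{main}
Let $\s$ be a weakly successful semi-good $\lambda$-frame with conjugation.
\begin{enumerate}
\item $\s$ is good$^+$, and $(K^{sat},\preceq)$ is an a.e.c.\ in $\lambda^+$.
\item Suppose that $\s$ is good, or just that it has strong conjugation. Then:
\begin{enumerate}
\item $\preceq^{NF}$ equals $\preceq$ on $K_{\lambda^+}$, and $\s$ is
successful.
\item $K$ has amalgamation in $\lambda^+$ and is $(\lambda,\lambda^+)$-tame.
\item $K$ has a model of cardinality $\lambda^{+3}$.
\end{enumerate}
\item If $\s$ is good, then $\s_{\lambda^+}$ is a good $\lambda^+$-frame on the
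whole class $(K_{\lambda^+},\preceq)$.
\item If $\s$ is successful, for instance if
$I(\lambda^{+2},K)<2^{\lambda^{+2}}$, then $\preceq^{NF}$ equals $\preceq$ on
$K^{sat}$. So $\s^+$ is a good $\lambda^+$-frame on $(K^{sat},\preceq)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Use Corollary \ref{goodplus}(1),(3). The remaining axioms of an a.e.c.\ are
inherited from $K$.

(2) By Proposition \ref{stableSC} and Theorem \ref{order} the two orders are
equal. As $\preceq$ is smooth, $\s$ is successful. Now (b) follows from Fact
\ref{fup}(1), and (c) from Fact \ref{fup}(3).

(3) By (2)(b) and Fact \ref{fext}(1).

(4) By Corollary \ref{goodplus}(2) and Fact \ref{fup}(2),(3).
\end{proof}

\begin{corollary}\label{improved}
Let $\s$ be a semi-good $\lambda$-frame with conjugation, and assume
$(\dagger)$. Then $(K^{sat},\preceq)$ is an a.e.c.\ in $\lambda^+$, $\s^+$ is a
good $\lambda^+$-frame with conjugation on it, and
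$K_{\lambda^{+3}}\ne\emptyset$. If $\s$ is good, then moreover $K$ has
amalgamation in $\lambda^+$, is $(\lambda,\lambda^+)$-tame, and
$\s_{\lambda^+}$ is a good $\lambda^+$-frame on all of $K_{\lambda^+}$.
\end{corollary}

\begin{proof}
By \cite[Theorem 11.1]{JS} and its proof, $\s$ is weakly successful and
successful, $\s^+$ has conjugation, and $K_{\lambda^{+3}}\ne\emptyset$. Apply
Theorem \ref{main}.
\end{proof}

\begin{corollary}\label{equiv}
Assume $2^\lambda<2^{\lambda^+}$. Let $\s$ be a good $\lambda$-frame on $K$,
with $K$ categorical in $\lambda$. The following are equivalent:
\begin{enumerate}[(a)]
\item $\s$ is weakly successful.
\item $\s$ is successful and good$^+$.
\item $K$ has amalgamation in $\lambda^+$ and is $(\lambda,\lambda^+)$-tame.
\item $\s_{\lambda^+}$ is a good $\lambda^+$-frame.
\item $K$ has amalgamation and stability in $\lambda^+$.
\item Each $M\in K^{sat}$ has a universal extension in $K_{\lambda^+}$.
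\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{main}, (a) is equivalent to (b) and implies (c). Fact
\ref{fext}(1) gives (c)$\Rightarrow$(d). The implications
(d)$\Rightarrow$(e)$\Rightarrow$(f) are \cite[II.4.2, II.1.16]{Sh}. Fact
\ref{fext}(2) gives (f)$\Rightarrow$(a).
\end{proof}

\section{Comparison to earlier work}

In \cite[Chapter II]{Sh} and in \cite{JS}, smoothness of $\preceq^{NF}$ is
obtained by counting models in $\lambda^{+2}$. In \cite[Chapter III]{Sh},
good$^+$ is an additional assumption that identifies the two orders on the
saturated models. Jarden \cite{J} identifies them on the saturated models by
assuming amalgamation and tameness over those models. For good frames these
assumptions are now conclusions.

Vasey \cite{V2} derives tameness from a categorical good $\lambda$-frame and a
good $\lambda^+$-frame, assuming $2^\lambda<2^{\lambda^+}$. In Corollary
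\ref{equiv} the second frame is replaced by a universal extension of the
saturated model. The passage from (2) to (3) in Corollary \ref{goodplus} is, for
good frames, part of \cite[Theorem 3.2]{V2}.

Independent sets in frames are studied in \cite[III.5]{Sh} and by Jarden and
Sitton \cite{JSi}. Proposition \ref{freetower} and Theorem \ref{weight}(1) are
versions of their results. Propositions \ref{dominate} and \ref{orth} adapt the
domination and orthogonality arguments of first order superstability; compare
\cite[III.6]{Sh}. The main new step is the finite character theorem, with
Propositions \ref{position} and \ref{key} that lead to it.

Weak successfulness cannot be dropped from Theorem \ref{main}(3). The
Hart--Shelah example has a categorical good $\lambda$-frame, for a suitable
$\lambda$, and is not stable in $\lambda^+$ \cite{BV2}.

Three matters are not settled here. We do not weaken the assumptions $(\dagger)$
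under which \cite{JS} obtains uniqueness triples. We do not know whether Theorem
\ref{main}(2) holds for semi-good frames without strong conjugation; for them we
prove only items (1) and (4). And we do not know whether a good frame that is
not weakly successful must be good$^+$.

\end{document}
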